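\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\us}{u_{\star}}
\newcommand{\ub}{\bar u}
\newcommand{\muw}{\mu^{\mathrm w}}
\DeclareMathOperator{\cut}{cut}
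\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Scaling limits of the MST of rank-one graphs]{Geometry of the minimal spanning tree of rank-one random graphs: necessary and sufficient conditions for a scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Statistical physicists have predicted that distances in the minimal spanning tree (MST) of a supercritical random graph with degree exponent $\tau\in(3,4)$ are of order $n^{(\tau-3)/(\tau-1)}$. Bhamidi and Sen obtained a Gromov--Hausdorff scaling limit for rank-one graphs whose vertex weights obey two-sided power-law bounds. They conjectured that the uniform measure converges as well, and asked for a necessary and sufficient condition on the weights.

We find such a condition, assuming only that there is a giant component and that the usual versions of the rank-one model are asymptotically equivalent. One explicit integral test characterizes Gromov-weak convergence of the MST. A strictly stronger one characterizes Gromov--Hausdorff convergence, which turns out to be equivalent to Gromov--Hausdorff--Prokhorov convergence. We identify every nontrivial limit that can occur under any normalization, and decide which limits are compact. For power-law weights this proves the conjecture, and shows that the limit has Hausdorff dimension $(\tau-1)/(\tau-3)$.
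\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $H$ be a finite connected graph whose edges carry distinct weights. Exactly one spanning tree of $H$ has least total weight, and it is called the minimal spanning tree (MST). The path that it provides between two vertices minimizes the largest weight met on the way. For this reason it serves in physics as a model for optimal paths under strong disorder. For a supercritical random graph on $n$ vertices with degree exponent $\tau$ and i.i.d.\ edge weights, such paths were predicted in \cite{Bra} to have about $n^{1/3}$ edges if $\tau>4$, and about $n^{(\tau-3)/(\tau-1)}$ edges if $\tau\in(3,4)$.

The rigorous theory started with the complete graph. Addario-Berry, Broutin and Reed \cite{ABR} found the order of the diameter. Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} then proved convergence in the Gromov--Hausdorff--Prokhorov (GHP) topology to a measured $\bR$-tree $\sM$ of Minkowski dimension $3$. A multiple of $\sM$ is also the limit for random $3$-regular graphs \cite{AS}. Broutin and Marckert \cite{BM} constructed $\sM$ from a Brownian motion and computed its Hausdorff dimension. For rank-one graphs with a finite fourth moment, Safsafi \cite{Saf} showed that the expected diameter and typical distance are of order $n^{1/3}$.

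The work closest to ours is that of Bhamidi and Sen \cite{BS} on $\tau\in(3,4)$. They consider rank-one graphs in which the $i$-th largest vertex weight is comparable to $(n/i)^{1/(\tau-1)}$ for $i\le n/2$, and no weight is too small. They prove that the rescaled MST converges in the Gromov--Hausdorff (GH) topology, and they determine the degrees and the Minkowski dimension of the limit. Two problems are left open in \cite[Section 8]{BS}. One is to find a necessary and sufficient condition for such a theorem. The other is the conjecture that the convergence holds in the GHP topology, with a nonatomic limiting measure carried by the leaves.

We address both problems, with no assumption on the shape of the weight sequence. The answer is easiest to describe in terms of the limiting parameters. Suppose that the weights, divided by their $\ell^3$ norm, converge coordinatewise to $\theta=(\theta_i;\,i\ge1)$, and put $\beta=1-\sum_i\theta_i^3$. These are the parameters of Aldous and Limic \cite{AL} for the multiplicative coalescent. Define
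\begin{equation}\label{eq:psi}
\psi_\theta(u)=\frac{\beta u^2}{2}+\sum_i\theta_i\big(e^{-u\theta_i}-1+u\theta_i\big),\qquad h_\theta(u)=u\psi_\theta'(u)-\psi_\theta(u).
\end{equation}
Scaling limits of the critical components were obtained in \cite{BHS}, and in general by Broutin, Duquesne and Wang \cite{BDW}, whose compact limits exist under Grey's condition $\int^\infty du/\psi_\theta(u)<\infty$. The MST needs more. We show that there is a limiting MST with parameter $\theta$, as a metric measure space, if and only if
\begin{equation}\label{eq:exist}
\int^\infty\frac{du}{h_\theta(u)}<\infty,
\end{equation}
and that this space is compact if and only if
\begin{equation}\label{eq:compact}
\int^\infty\Big(\sup_{v\ge u}\frac{v}{h_\theta(v)}\Big)\frac{du}{u}<\infty .
\end{equation}
No two of these three conditions are equivalent. Discrete versions of \eqref{eq:exist} and \eqref{eq:compact} are necessary and sufficient for convergence of the MST in the Gromov-weak and the GH(P) topology respectively. Changing the normalization produces no further nontrivial limits, apart from constant multiples.

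\subsection{Organization of the paper}
The model is defined in Section~\ref{sec:models} and the results are stated in Section~\ref{sec:res}. Section~\ref{sec:prelim} collects facts on metric spaces and cycle-breaking. In Section~\ref{sec:clocks} we pass to a model with exponential clocks. Section~\ref{sec:relate} contains the main estimates: matching upper and lower bounds on the part of the MST that is added after the critical window. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} lists what is left open.

\section{Random graph models}\label{sec:models}

For each $n$, give the vertices of $[n]=\{1,\dots,n\}$ weights $w_1\ge\dots\ge w_n\ge0$, which may depend on $n$. Let $L_n=\sum_iw_i>0$. Join $i$ and $j$ independently with a probability $q_{ij}$ such that
\[
|q_{ij}-y_{ij}|\le y_{ij}^2,\qquad\text{where }\ y_{ij}=w_iw_j/L_n .
\]
This covers the choices $y_{ij}\wedge1$ and $1-e^{-y_{ij}}$ of \cite{BS}, as well as $y_{ij}/(1+y_{ij})$. Vertices of weight zero are isolated and will be ignored. Let $\zeta_n$ be the largest solution in $[0,1]$ of
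\[
\zeta=\frac1{L_n}\sum_iw_i\big(1-e^{-\zeta w_i}\big).
\]
It is the survival probability of the associated branching process.

\begin{ass}\label{ass}
\ \begin{enumerate}[\upshape(i)]
\item {\bf Supercriticality:} $\liminf_n\zeta_n>0$.
\item {\bf Equivalence of models:} $\sum_iw_i^3=o(L_n^{3/2})$.
\end{enumerate}
\end{ass}

Part (i) gives a component carrying a positive fraction of the total weight. Under part (ii) all admissible choices of $q_{ij}$ are asymptotically equivalent in the sense of Janson \cite{Jan}. If $\sum_iw_i^2=O(L_n)$, then (ii) says only that $w_1^2/L_n\to0$.

\begin{defn}
Give the edges i.i.d.\ continuous weights, and let $M^n$ be the MST of the component of largest total vertex weight, with its graph distance. Let $\mu_n$ be the uniform probability measure on its vertices, and let $\muw_n$ be the probability measure on its vertices proportional to $(w_i)$.
\end{defn}

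Ties between components are broken by a fixed rule. To state our conditions, put
\[
\ub=\Big(\sum_iw_i^3\Big)^{1/3},\qquad x_i=\frac{w_i}{\ub},\qquad \sigma_n=\sum_ix_i^2 .
\]
Thus $\sum_ix_i^3=1$. The number $\sigma_n$ will be the scale of distances. With $\phi(y)=1-(1+y)e^{-y}$, define
\[
f_n(u)=\sum_ix_i\big(1-e^{-ux_i}\big),\qquad h_n(u)=f_n(u)-uf_n'(u)=\sum_ix_i\phi(ux_i),\qquad \kappa_n=\frac{h_n}{f_n},
\]
and, for $0<K\le\ub$,
\[
I_n(K)=\int_K^{\ub}\frac1{\kappa_n(u)}\,\frac{du}u,\qquad
J_n(K)=\int_K^{\ub}\Big(\max_{u\le v\le\ub}\frac1{\kappa_n(v)}\Big)\frac{du}u .
\]
The two conditions are
\begin{align}
\lim_{K\to\infty}\limsup_{n\to\infty}\ I_n(K)/\sigma_n&=0,\tag{I}\label{I}\\
\lim_{K\to\infty}\limsup_{n\to\infty}\ J_n(K)/\sigma_n&=0.\tag{J}\label{J}
\end{align}
Finally, let $\Theta$ be the set of sequences $\theta_1\ge\theta_2\ge\dots\ge0$ with $\sum_i\theta_i^3\le1$. We say that the weights have \emph{profile} $\theta\in\Theta$ if $x_i\to\theta_i$ as $n\to\infty$ for every $i$. This plays the role of \cite[Assumption 2.4(ii)]{BS}. Every sequence of weights has a subsequence with a profile.

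\section{Main results}\label{sec:res}

We write $a\cdot X$ for the space $X$ with all distances multiplied by $a$.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that the weights have profile $\theta$.
\begin{enumerate}[\upshape(a)]
\item The following are equivalent:
\begin{itemize}
\item condition \eqref{I};
\item $(\sigma_n^{-1}\cdot M^n,\mu_n)$ is tight in the Gromov-weak topology;
\item $(\sigma_n^{-1}\cdot M^n,\mu_n)$ converges in distribution in the Gromov-weak topology.
\end{itemize}
The law of the limit $(\sM^\theta,\mu)$ depends only on $\theta$.
\item The following are equivalent:
\begin{itemize}
\item condition \eqref{J};
\item $\sigma_n^{-1}\cdot M^n$ is tight in the GH topology;
\item $(\sigma_n^{-1}\cdot M^n,\mu_n)$ converges in distribution in the GHP topology.
\end{itemize}
The limit is again $(\sM^\theta,\mu)$. It is then a compact $\bR$-tree, and $\mu$ has full support.
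\end{enumerate}
The same holds, with the same limit, if $\mu_n$ is replaced by $\muw_n$.
\end{thm}

The next theorem assumes no profile and allows any normalization.

\begin{thm}\label{thm:all}
Suppose that Assumption~\ref{ass} holds, and let $b_n>0$. Suppose that $b_n^{-1}\cdot M^n$ converges in distribution in the GH topology to a space which is not almost surely a single point. Then $b_n/\sigma_n$ is bounded away from $0$ and $\infty$, condition \eqref{J} holds, and the limit has the law of $a\cdot\sM^\theta$ for some $a>0$ and $\theta\in\Theta$.

The same is true for Gromov-weak convergence of $(b_n^{-1}\cdot M^n,\mu_n)$, with \eqref{I} in place of \eqref{J}.
\end{thm}

\begin{thm}\label{thm:limit}
Let $\theta\in\Theta$.
\begin{enumerate}[\upshape(a)]
\item There are weights with profile $\theta$ satisfying Assumption~\ref{ass} and \eqref{I} if and only if \eqref{eq:exist} holds. There are such weights satisfying \eqref{J} if and only if \eqref{eq:compact} holds.
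\item Assume \eqref{eq:exist}. Then $\mu$ is almost surely nonatomic. If \eqref{eq:compact} holds, then $\mu$ is almost surely concentrated on the leaves of $\sM^\theta$. If \eqref{eq:compact} fails, then $\sM^\theta$ is almost surely not compact.
\item If $h_\theta(u)=u^{\gamma+o(1)}$ as $u\to\infty$ for some $\gamma\in(1,2]$, then the Hausdorff and Minkowski dimensions of $\sM^\theta$ are both $(\gamma+1)/(\gamma-1)$ almost surely.
\end{enumerate}
\end{thm}

We now specialize to the setting of \cite{BS}.

\begin{cor}\label{cor}
Let $\tau\in(3,4)$, $\alpha=1/(\tau-1)$ and $\eta=(\tau-3)/(\tau-1)$. Suppose that
\begin{enumerate}[\upshape(i)]
\item $\liminf_n\sum_jw_j^2/L_n>1$;
\item $w_i\big(n^{\eta}/\sum_jw_j^2\big)^{1/2}\to\theta_i^*$ for every $i$;
\item $A_1(n/i)^\alpha\le w_i\le A_2(n/i)^\alpha$ for $i\le n/2$, with constants $A_1,A_2>0$.
\end{enumerate}
Then vertex $1$ belongs to $M^n$ with probability tending to one and, with $\theta=\theta^*/\|\theta^*\|_3$,
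\[
\big(n^{-\eta}\cdot M^n,\mu_n\big)\stackrel{d}{\longrightarrow}\big(\|\theta^*\|_3^{-2}\cdot\sM^\theta,\mu\big)
\]
in the GHP topology. Almost surely, $\mu$ is nonatomic, has full support and is concentrated on the leaves, and the limit has Hausdorff and Minkowski dimension $1/\eta$.
\end{cor}

This proves \cite[Conjecture 8.1]{BS}, without the lower bound on $w_n$ in \cite[Assumption 2.4(iv)]{BS}. In particular, the distance between two uniform vertices of $M^n$, divided by $n^\eta$, converges in law to a positive and finite random variable, in agreement with the prediction of \cite{Bra}.

\begin{rem}
Three examples show the range of the theorems. Recall that $h_\theta(u)=\beta u^2/2+\sum_i\theta_i\phi(u\theta_i)$, where $\phi(y)$ is comparable to $1\wedge y^2$.
\begin{enumerate}[\upshape(1)]
\item Take i.i.d.\ weights with $\E W^3<\infty$ and $\E W^2>\E W$. Almost surely, Assumption~\ref{ass} holds, the profile is $0$, and $h_n(u)\ge cu^2$ for $u\le\ub$ and large $n$. So \eqref{J} holds. Our construction of $\sM^0$ is that of $\sM$ in \cite[Theorem 1.2]{ABGM}.
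\item Let $\beta=0$ and $\theta_i\asymp i^{-1/2}\log^a(i+1)$, with $a>0$. Then $\psi_\theta(u)\asymp u\log^{2a+1}u$ and $h_\theta(u)\asymp u\log^{2a}u$ for large $u$. Grey's condition always holds, whereas \eqref{eq:exist} and \eqref{eq:compact} hold exactly when $a>1/2$. For $a\le1/2$ the critical continuum graphs are compact, but the MST has no nontrivial scaling limit.
\item Let $\mathcal K$ be the set of $k\ge1$ such that $|k-2^j|>j$ for all $j\ge1$. Let $\beta=0$, and let $\theta$ have $k^24^k$ entries equal to $c2^{-k}$ for each $k\in\mathcal K$. Then $2^l/h_\theta(2^l)\asymp l^{-2}2^{\mathrm{dist}(l,\mathcal K)}$. This is summable in $l$, and is of order $2^{-j}$ at $l=2^j$. So \eqref{eq:exist} holds and \eqref{eq:compact} fails. For suitable weights with this profile typical distances converge, although no normalization gives a nontrivial GH limit.
\end{enumerate}
\end{rem}

\section{Definitions and preliminary results}\label{sec:prelim}

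\subsection{Notation}
From now on Assumption~\ref{ass} is in force, $n$ is large, and the index $n$ is often dropped. The letters $c,C$ denote positive constants that depend only on a lower bound for $\liminf_n\zeta_n$ and may change from line to line. Constants with numerical subscripts are of the same kind but stay fixed. For $R\subseteq[n]$ put $x(R)=\sum_{i\in R}x_i$ and $S_p(R)=\sum_{i\in R}x_i^p$. We call $x(R)$ the mass of $R$, and write $\Lambda=x([n])$. A \emph{size-biased} vertex of $R$ equals $i\in R$ with probability $x_i/x(R)$. Paths are always self-avoiding.

\subsection{Convergence of metric spaces}\label{sec:metric}
We refer to \cite{ABGM} for the GH and GHP metrics, and to \cite{GPW} for the Gromov-weak topology, which is induced by the Gromov--Prokhorov metric. All three metrics are complete and separable. In the Gromov-weak setting a space is identified with the support of its measure. We write $d_{\mathrm P}$ for the Prokhorov distance.

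A sequence of random compact spaces is GH-tight if and only if the diameters and, for each radius, the covering numbers are tight. It is then Gromov-weakly tight for any choice of probability measures. We use the tightness criterion \cite[Theorem 3]{GPW} in the following form. Let $X_0,X_1,\dots$ be independent samples from the measure of the $n$-th space. The sequence is Gromov-weakly tight if and only if $d(X_0,X_1)$ is tight and
\begin{equation}\label{eq:GPW}
\lim_{r\to\infty}\limsup_{n\to\infty}\pr\Big(\min_{1\le i\le r}d(X_0,X_i)>\delta\Big)=0\qquad\text{for every }\delta>0 .
\end{equation}
In that case, for each $\delta>0$ there is $m$ such that, with probability at least $1-\delta$, all but $\delta$ of the measure is carried by $m$ sets of diameter at most $\delta$.

\subsection{Cycle-breaking}\label{sec:cb}
An $\bR$-graph is a compact geodesic space which is locally an $\bR$-tree. Its core is the union of the arcs whose two ends lie on cycles. The core consists of finitely many arcs joining its branch points, which we call kernel edges. A core that is a single cycle counts as one kernel edge. The surplus is the number of independent cycles. The $\bR$-tree $\cut(X)$ is obtained from a measured $\bR$-graph $X$ by repeatedly cutting at a point chosen according to length on the union of the cycles, until no cycle is left.

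We use two facts from \cite[Section 3]{ABGM}. First, view a finite connected multigraph $H$ as an $\bR$-graph with unit edges. Then $\cut(H)$ can be coupled with the MST of $H$ for i.i.d.\ weights so that they differ only by pieces of the deleted edges. Second, let $\mathcal A_r$ be the class of measured $\bR$-graphs whose surplus and core length are at most $1/r$ and whose kernel edges have length at least $r$. If $X_n\to X$ in the GHP topology within $\mathcal A_r$, then $\cut(X_n)\to\cut(X)$ in distribution \cite[Theorem 3.3]{ABGM}. The lower bound on the kernel edges can be removed.

\begin{lem}\label{lem:cb}
Let $H_n$ be finite connected graphs of bounded surplus, with probability measures on their vertices, and let $\eps_n\to0$. If $\eps_n\cdot H_n$ converges in the GHP topology to an $\bR$-graph $X$, then $\eps_n\cdot\mathrm{MST}(H_n)$, for i.i.d.\ edge weights, converges in distribution to $\cut(X)$.
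\end{lem}

\begin{pf}
It suffices to prove this along a further subsequence of any subsequence. There are boundedly many kernel edges, each of length $O(1/\eps_n)$, so we may assume that their number is constant and their rescaled lengths converge. Call a kernel edge short if the limit is zero, and long otherwise. Let $H_n'$ be $H_n$ with the short kernel edges contracted. Then $\eps_n\cdot H'_n\to X$. The kernel edges of $H_n'$ are unions of long kernel edges of $H_n$, so for some $r$ the spaces $\eps_n\cdot H_n'$ and $X$ eventually belong to $\mathcal A_r$. Hence $\eps_n\cdot\mathrm{MST}(H_n')\to\cut(X)$.

With probability tending to one, every long kernel edge contains an edge heavier than all edges in the short ones. An edge is missing from the MST exactly when it is the heaviest in some cycle. On this event, therefore, $\mathrm{MST}(H_n)$ contains a spanning tree of each contracted piece, and contracting these trees gives $\mathrm{MST}(H_n')$. The contraction changes distances by $o(1/\eps_n)$.
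\end{pf}

\section{A model with exponential clocks}\label{sec:clocks}

Give each pair $\{i,j\}$ an independent exponential clock of rate $x_ix_j$. Let $G(t)$ be the graph of the pairs whose clock has rung by time $t$, with the ringing times as edge weights. Put $T=\ub^2/L_n$, so that $Tx_ix_j=y_{ij}$. Assumption~\ref{ass}(ii) says that $T\to0$. The next lemma follows the method of \cite{Jan}.

\begin{lem}\label{lem:tv}
Let $t\le T$. Consider a graph with independent edges, present with probabilities $p_{ij}$ such that $|p_{ij}-tx_ix_j|\le(tx_ix_j)^2$, and with i.i.d.\ uniform edge weights in $[0,t]$. Its total variation distance from the weighted graph $G(t)$ tends to zero.
\end{lem}

\begin{pf}
Label each pair by its edge weight, or by $\infty$ if it is not an edge, and put $y=tx_ix_j\le T$. On $[0,t]$ the label has density $(y/t)(1+O(y))$ in both models, and the two atoms at $\infty$ differ by $O(y^2)$. So the chi-square distance between the two laws is $O(y^3)$. The sum over all pairs is $O(T^3)$, and the labels are independent.
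\end{pf}

We may therefore take $M=M^n$ to be the MST of the heaviest component of $G(T)$. It is convenient to reparametrize time. Put
\[
t(u)=\frac u{f(u)},\qquad N(u)=uh(u),\qquad \us=\zeta_n\ub .
\]
We call $u$ the \emph{level} at time $t(u)$. At level $u$ the giant component will have mass about $f(u)$, and its complement will be subcritical by a margin of about $\kappa(u)$.

We record some elementary facts. The function $f$ is increasing and concave, $\phi(y)$ is increasing, $\phi(y)/y^2$ is decreasing, and $\phi(1)>1/4$. Hence, for $u\le v$,
\begin{equation}\label{eq:scale}
1\le\frac{f(v)}{f(u)}\le\frac vu,\qquad 1\le\frac{h(v)}{h(u)}\le\frac{v^2}{u^2},\qquad \frac uv\le\frac{\kappa(v)}{\kappa(u)}\le\frac{v^2}{u^2}.
\end{equation}
We use \eqref{eq:scale} without comment to compare nearby levels. Next,
\begin{gather}
\frac{dt(u)}{t(u)}=\kappa(u)\frac{du}u,\qquad t(u)f'(u)=1-\kappa(u),\qquad f(2u)\le2f(u)-h(u),\label{eq:dt}\\
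\sigma u-\frac{u^2}2\le f(u)\le\sigma u,\qquad h(u)\le\frac{u^2}2,\qquad N(u)\ge\frac u4\ \text{ for }u\ge1 .\label{eq:small}
\end{gather}
The definition of $\zeta_n$ gives
\begin{equation}\label{eq:end}
f(\us)=\zeta_n\Lambda,\qquad t(\us)=T,\qquad \ub=T\Lambda .
\end{equation}
Since $t(0+)=1/\sigma$, we have $T\sigma>1$, and so $\sigma\to\infty$. By the Cauchy--Schwarz inequality $\sigma^2\le\Lambda$, and so $\ub\ge\sigma$. The same inequality and $\phi(y)\ge c(1-e^{-y})^2$ give $f^2\le C\Lambda h$. Also $t(2\ub)\le2T/\zeta_n$ by \eqref{eq:end}. Therefore
\begin{equation}\label{eq:late}
\kappa(u)\ge\frac{cf(u)}\Lambda,\qquad \int_0^{2\ub}\kappa(u)\frac{du}u=\log\big(\sigma t(2\ub)\big)\le C\log\sigma .
\end{equation}
Finally, suppose that the weights have profile $\theta$. Then $\sum_ix_i^3\delta_{x_i}$ converges weakly to $\beta\delta_0+\sum_i\theta_i^3\delta_{\theta_i}$, so locally uniformly on $(0,\infty)$,
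\begin{equation}\label{eq:conv}
\sigma u-f(u)\to\psi_\theta(u),\qquad h(u)\to h_\theta(u),\qquad \sigma\kappa(u)\to h_\theta(u)/u .
\end{equation}

\section{Comparing the MST with its part in the critical window}\label{sec:relate}

Call $A\subseteq[n]$ \emph{$u$-regular} if, with $R=[n]\setminus A$,
\begin{equation}\label{eq:reg}
\begin{gathered}
\tfrac14f(u)\le x(A)\le4f(u),\qquad 1-C_0\kappa(u)\le t(u)S_2(R)\le1-\tfrac12\kappa(u),\\
S_p(R)\le C_0h(u)u^{1-p}\quad\text{for }p=3,4 .
\end{gathered}
\end{equation}
The constant $C_0$ is chosen in Section~\ref{sec:giant}. By \eqref{eq:end} and \eqref{eq:late} we can fix $c_0\le1/(8C_0)$ so that $\kappa(u)\le c_0$ implies $2u\le\us$.

Throughout this section $K\in[K_0,\us]$, where $K_0$ is a large constant. The level $K$ may depend on $n$. Let $\cC_K$ be the heaviest component of $G(t(K))$, let $M_K$ be its MST, and let $\muw_K$ be the law of a size-biased vertex of $\cC_K$. For $u\ge K$ let $\cC(u)$ be the component of $G(t(u))$ that contains $\cC_K$. Define
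\[
\cE_K=\big\{\cC(u)\text{ is $u$-regular for all }u\in[K,\us],\text{ and $\cC(\us)$ is the heaviest component of }G(T)\big\},
\]
and write $\E_K[\,\cdot\,]=\E[\,\cdot\,;\cE_K]$. On $\cE_K$, Kruskal's algorithm shows that $M_K$ is a subtree of $M$. The components $B$ of $M\setminus M_K$ are called \emph{bushes}. For $v\in M$, let $\pi_K(v)$ be the nearest vertex of $M_K$, and let the \emph{depth} $D(v)$ be the distance from $v$ to $\pi_K(v)$. We write $\muw=\muw_n$ and $g(u)=\sum_i(1-e^{-ux_i})$.

\begin{prop}\label{prop:reg}
We have $\pr(\cE_K^c)\le C/N(K)$. For each $u\in[K,\us]$, the set $\cC(u)$ is the heaviest component of $G(t(u))$ with probability at least $1-C/N(K)$, and it has between $g(u)/4$ and $8g(u)$ vertices with probability at least $1-C/N(K)-C/\Lambda$.
\end{prop}

\begin{prop}[Upper bounds]\label{prop:up}
\ \begin{enumerate}[\upshape(a)]
\item $\E_K\sum_B\muw(B)^2\le C/N(K)$.
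\item If $u\in[K,\us]$ and $X$ is a size-biased vertex of $\cC(u)$, then $\E_KD(X)\le CI(K)$.
\item For $\eps\in(0,1/2]$, $\ \pr\big(\cE_K,\ \max_vD(v)\ge20\eps^{-1}J(K^{1-\eps})+3\big)\le C/K$.
\end{enumerate}
\end{prop}

\begin{prop}[Lower bounds]\label{prop:low}
There are constants $c_1,c_2>0$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Let $\cD=\{2^jK:\,j\ge0,\ \kappa(2^jK)\le c_0\}$ and let $X$ have law $\muw$. Conditionally on a subevent of $\cE_K$ of probability at least $1-C/K$, the depth $D(X)$ stochastically dominates $\sum_{u\in\cD}\chi_u/\kappa(u)$, where the $\chi_u$ are i.i.d.\ $\mathrm{Bernoulli}(c_1)$.
\item Let $K\le v_1<\dots<v_m$ satisfy $v_{i+1}\ge v_i^2$ and $\kappa(v_i)\le c_0$. With probability at least $1-CK^{-2/5}$, every union of at most $K^{1/5}/4$ subsets of $M$, each of diameter at most
\[
c_2\sum_{i=1}^m\frac{\log v_i}{\kappa(v_i)},
\]
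has $\muw$-measure at most $1-v_m^{-1/10}/4$.
\end{enumerate}
\end{prop}

\subsection{The general strategy}
The comparison of $M$ with $M_K$ goes back to \cite{ABR,ABGM}, and is also the plan of \cite{BS}. There, the distance between the two trees is bounded by adding up longest paths outside the giant over a geometric sequence of times. This loses at least a logarithmic factor at each scale, so it cannot give a sharp condition.

We instead view $M$ as $M_K$ together with subcritical components, called ponds, glued one by one at size-biased points. Such decompositions are used for the local limit of the MST of the complete graph in \cite{AB,AnS}. Between levels $u$ and $2u$, the path from a typical vertex to $M_K$ gains a length of order $1/\kappa(u)$, which explains $I$. A proportion $e^{-Cy}$ of the paths gain $y/\kappa(u)$. The number of essentially different paths at level $u$ is polynomial in $u$, so an extreme path can spend a total of about $\log u$ on such deviations up to level $u$. It does best to save this allowance for later levels at which $\kappa$ is small, which explains the maximum in $J$. For related compactness criteria for trees built by aggregation, see \cite{ADGO,BR}.

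\subsection{An exploration process}\label{sec:queue}
We use the breadth-first exploration of \cite{AL,Lim} (see also \cite[Section 6.2]{BS}), started from a random set as in Sellke's construction \cite{Sel}. Let $\xi_i$ be independent exponential variables of rates $x_i$, and let
\[
F(v)=\sum_ix_i\ind\{\xi_i\le v\},
\]
so that $\E F=f$. Fix $t>0$ and $z\ge0$. Vertex $i$ arrives at time $\xi_i$ at a first-come-first-served queue, and needs service time $tx_i$. The server is unavailable during $[0,z]$. Mark $i$ if $\xi_i\le z$. Join $j$ to $i$ if $j$ arrives during the service of $i$. If $j$ arrives while $i$ is waiting to be served, join them by an \emph{extra} edge with probability $1-e^{-tx_ix_j}$, independently.

By lack of memory, the result is a copy of the graph $G(t)$ in which the vertices are marked with probabilities $1-e^{-zx_i}$, independently of each other and of the graph. If $z=0$, the components correspond to the busy periods, and a busy period of length $l$ gives a component of mass $l/t$. If $z>0$, the union of the components that contain a mark is
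\begin{equation}\label{eq:Gamma}
\Gamma=\{i:\xi_i\le v^*\},\qquad v^*=\inf\{v:z+tF(v)\le v\},
\end{equation}
and the workload at a time $v\le v^*$ is $z+tF(v)-v$.

Write $F_R$ and $f_R$ for the sums defining $F$ and $f$ restricted to $R$. Symmetrization, followed by Doob's inequality for the random signs given $\xi$, yields
\begin{equation}\label{eq:max}
\E\sup_{v\le u}|F_R(v)-f_R(v)|^2\le16\sum_{i\in R}x_i^2\,\pr(\xi_i\le u)\le16uS_3(R).
\end{equation}
For $p=1,\dots,4$ we have $y^{2p-1}e^{-y}(1-e^{-y})\le C\phi(y)$, and for $p=3,4$ we have $y^{p-1}e^{-y}\le C\phi(y)$. Hence, for these values of $p$ respectively,
\begin{equation}\label{eq:var}
\mathrm{Var}\Big(\sum_ix_i^p\ind\{\xi_i>u\}\Big)\le\frac{C\big(h(u)u^{1-p}\big)^2}{N(u)},\qquad \sum_ix_i^pe^{-ux_i}\le Ch(u)u^{1-p}.
\end{equation}

\begin{lem}\label{lem:walk}
Let $u>0$ and $\eps\in(0,1)$. With probability at least $1-C_\eps/N(u)$, we have $F(v)>v/t(u)-\eps h(u)$ for all $v\le u$.
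\end{lem}

\begin{pf}
Write $h=h(u)$. Let $R=\{i:x_i\le1/u\}$ and let $R'$ be its complement. Then $S_3(R)\le4h/u^2$ and $x(R')\le4h$, and $v/t(u)=(v/u)(f_R(u)+f_{R'}(u))$. By concavity and \eqref{eq:max}, outside an event of probability $C_\eps/N(u)$ we have $F_R(v)>(v/u)f_R(u)-\eps h/3$ for all $v\le u$.

For $R'$, put $m=\lceil12/\eps\rceil$ and $v_j=ju/m$. For $v\in[v_j,v_{j+1}]$, monotonicity and concavity give
\[
F_{R'}(v)-\frac vuf_{R'}(u)\ge F_{R'}(v_j)-f_{R'}(v_j)-\frac{\eps h}3 .
\]
For $j\ge1$ the variance of $F_{R'}(v_j)$ is at most $\sum_{i\in R'}x_i^2e^{-v_jx_i}\le4mh/u$. Chebyshev's inequality at these $m$ points completes the proof.
\end{pf}

\subsection{The heaviest component}\label{sec:giant}
We first count paths in a subcritical graph. Let $R\subseteq[n]$ and $t$ satisfy $\varrho:=tS_2(R)<1$, and work in the subgraph of $G(t)$ induced by $R$. An edge $\{i,j\}$ is present with probability at most $tx_ix_j$. So the sum of the masses of the endpoints of all paths of length $l$ from $j$ has mean at most $x_j\varrho^l$. For $l\ge1$, the number of these paths has mean at most $x_j\varrho^{l-1}t\Lambda$.

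Let $P^j$ be the component of $j$. For $v\in P^j$, let $\ell(v)$ be one plus the distance from $j$ to $v$ in the MST of $P^j$. Any three vertices of a component are joined to a common vertex by edge-disjoint paths, possibly trivial; this is the tree-graph bound of \cite{AN}. Summing over that vertex gives the last two of the following inequalities:
\begin{gather}
\sum_{j\in R}x_j\,\E\sum_{v\in P^j}x_v\ell(v)\le\frac{S_2(R)}{(1-\varrho)^2},\qquad
\sum_{j\in R}x_j\,\E\,x(P^j)^2\le\frac{S_3(R)}{(1-\varrho)^3},\label{eq:tg}\\
\sum_{j\in R}x_j\,\E|P^j|^2\le\sum_{i\in R}\frac{x_i}{1-\varrho}\Big(1+\frac{t\Lambda x_i}{1-\varrho}\Big)^2\le\frac{2\big(\Lambda+t^2\Lambda^2S_3(R)\big)}{(1-\varrho)^3}.\label{eq:tg2}
\end{gather}

Now let $A$ be $u$-regular. Conditioning on $A$ being a component of $G(t(u))$ does not affect the graph on $R=[n]\setminus A$. By \eqref{eq:tg}, the conditional probability that another component has mass at least $x(A)$ is at most $S_3(R)(1-\varrho)^{-3}x(A)^{-3}\le C/N(u)^2$. For $u\ge K_0$ this is at most $1/2$. Since only one component can be strictly heaviest,
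\begin{equation}\label{eq:two}
\sum_{A\ u\text{-regular}}\pr\big(A\text{ is a component of }G(t(u))\big)\le2 .
\end{equation}
Consequently
\begin{equation}\label{eq:unique}
\pr\big(G(t(u))\text{ has a $u$-regular component that is not the heaviest}\big)\le C/N(u)^2 .
\end{equation}

\begin{pf}[Proof of Proposition~\ref{prop:reg}]
Let $\delta=1/100$ and $s_j=(1+\delta)^jK/2$. Since $h$ is increasing, $\sum_j1/N(s_j)\le C/N(K)$.

\emph{Step 1: a first large component.} Apply Lemma~\ref{lem:walk} with $u=s_0/2$ and $\eps=1/8$. By \eqref{eq:dt}, $1/t(u)-1/t(2u)\ge h(u)/(2u)$. So with probability at least $1-C/N(K)$ we have $t(s_0)F(v)>v$ on $[u/2,u]$. The queue with $t=t(s_0)$ and $z=0$ is then busy throughout this interval, and $G(t(s_0))$ has a component of mass at least $f(s_0)/4$. Let $A(s_0)$ be the heaviest component of $G(t(s_0))$, and let $A(v)$ be the component containing it at level $v\ge s_0$.

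\emph{Step 2: the marked set.} Fix $j$, and abbreviate $s=s_j$, $f=f(s)$, $h=h(s)$, $t=t(s)$. Mark the vertices independently of $G(t)$, with $z=\delta th/8$, and let $\Gamma_j$ be the union of the components of $G(t)$ that contain a mark. Use the representation \eqref{eq:Gamma}. Outside an event of probability $C/N(s)$, Lemma~\ref{lem:walk} gives $v^*\ge s$, and \eqref{eq:var} gives $F(2s)\le f(2s)+h/2$. By \eqref{eq:dt}, the latter implies $v^*\le2s$. Applying \eqref{eq:var} at $s$ and at $2s$, we find that with probability at least $1-C/N(s)$,
\begin{equation}\label{eq:good}
\begin{gathered}
\frac f2\le x(\Gamma_j)\le2f,\qquad f'(2s)-\frac hs\le S_2(\Gamma_j^c)\le f'(s)+\frac h{8s},\\
S_p(\Gamma_j^c)\le Chs^{1-p}\quad\text{for }p=3,4 .
\end{gathered}
\end{equation}

\emph{Step 3: sprinkling.} Condition on the process up to time $t$, and suppose that $x(A(s))\ge f/4$. By \eqref{eq:dt} and \eqref{eq:scale}, $(t(s_{j+1})-t)f/4\ge z$. So each $i\notin A(s)$ receives an edge to $A(s)$ by level $s_{j+1}$ with probability at least $1-e^{-zx_i}$, independently over $i$. We can therefore construct the marks of Step 2, independent of the process up to time $t$, so that on this event every marked vertex belongs to $A(s_{j+1})$. The set $A(s)$ contains a mark except with probability $e^{-zf/4}=e^{-\delta N(s)/32}$. When it does,
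\begin{equation}\label{eq:sandwich}
A(s_j)\subseteq\Gamma_j\subseteq A(s_{j+1}).
\end{equation}
Together, \eqref{eq:good} and \eqref{eq:sandwich} give $x(A(s_{j+1}))\ge f(s_{j+1})/4$. By induction and a union bound, \eqref{eq:good} and \eqref{eq:sandwich} hold for all $j$ with probability at least $1-C/N(K)$.

\emph{Step 4: conclusion.} On this event, let $v\ge K$ and choose $j$ with $s_{j+1}\le v\le s_{j+2}$. Then $\Gamma_j\subseteq A(v)\subseteq\Gamma_{j+2}$, which gives the bounds on $x(A(v))$, $S_3$ and $S_4$ in \eqref{eq:reg}. With $\kappa=\kappa(s_j)$ and $R=[n]\setminus A(v)$, we get from \eqref{eq:dt} that
\[
t(v)S_2(R)\le e^{4\delta\kappa}\big(1-\tfrac78\kappa\big)\le1-\tfrac34\kappa\le1-\tfrac12\kappa(v).
\]
By \eqref{eq:var} with $p=3$ we have $|f''(u)|\le Ch(u)/u^2$. So \eqref{eq:good} for $\Gamma_{j+2}$ gives $S_2(R)\ge f'(v)-Ch(v)/v$, that is, $t(v)S_2(R)\ge1-C\kappa(v)$. Thus $A(v)$ is $v$-regular for all $v\ge K$, if $C_0$ is a sufficiently large absolute constant.

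Now \eqref{eq:unique}, applied at the levels $K$, $u$ and $\us$, identifies $A(\cdot)$ with $\cC(\cdot)$ and proves the first two assertions. For the last one, note that $\#\{i:\xi_i\le s\}$ has mean $g(s)$ and variance at most $g(s)$, and that $g(s)\ge\Lambda/2$ for $s\ge1$. Apply Chebyshev's inequality in Step 2 to the two sets $\Gamma_j\subseteq\cC(u)\subseteq\Gamma_{j+2}$, and use the concavity of $g$.
\end{pf}

\subsection{Ponds and ancestral lines}\label{sec:ponds}
For a $K$-regular set $A$, let $\pr^A$ be the law conditioned on $A$ being a component of $G(t(K))$. Under $\pr^A$, define $\cC(u)$, the bushes and the depths with $A$ in place of $\cC_K$. Let $\upsilon$ be the infimum of the levels $u\ge K$ at which $\cC(u)$ is not $u$-regular, capped at $\us$. By \eqref{eq:two}, for any nonnegative functional $\Xi$ of the growth process,
\begin{equation}\label{eq:transfer}
\E_K\Xi\le2\max_A\E^A[\Xi;\upsilon=\us].
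\end{equation}

Under $\pr^A$ the growth is Markovian. Condition on $\cC(u)$ and on the clocks that have rung inside it. The clocks inside $R=[n]\setminus\cC(u)$ then have their original law, and those between $\cC(u)$ and $R$ are conditioned only not to have rung. So each pair $a\in\cC(u)$, $j\in R$ rings at rate $x_ax_j\,dt(u)$. When it does, $\cC(u)$ absorbs the component $P^j$ of $j$ in a fresh copy of $G(t(u))$ restricted to $R$. The MST gains the edge $\{a,j\}$ and the MST of $P^j$. We call $P^j$ a \emph{pond}, $j$ its root, and $a$ its point of attachment. Ponds with root $j$ arrive at rate $x_j\,x(\cC(u))\,dt(u)$. Before $\upsilon$, \eqref{eq:dt} and \eqref{eq:reg} give
\begin{equation}\label{eq:rate}
\tfrac14\kappa(u)\,du\le x(\cC(u))\,dt(u)\le4\kappa(u)\,du .
\end{equation}

Let $P_1,P_2,\dots$ be the ponds up to level $\us$, arriving at levels $u_1<u_2<\cdots$, with points of attachment $a_1,a_2,\dots$. Put $P_0=A$, $m_k=x(P_0\cup\dots\cup P_k)$ and $e_k=x(P_k)/m_k$. Let $\cP$ be the $\sigma$-field generated by the sets $P_k$, their roots and levels, the clocks that rang inside each $P_k$ before it arrived (before $t(K)$, for $P_0$), and the clocks outside $\cC(\us)$. Given $\cP$, the $a_k$ are independent, and $a_k$ is size-biased in $P_0\cup\dots\cup P_{k-1}$. The events $\{\cC_K=A\}$ and $\cE_K$ belong to $\cP$, so the same is true under $\pr$ on $\cE_K$.

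Among the $a_k$, those that fall in $\cC_K$ are i.i.d.\ with law $\muw_K$, given all the others. There is one of them for each bush. This proves the following lemma, whose analogue for the complete graph is used in \cite{ABGM}.

\begin{lem}\label{lem:proj}
On $\cE_K$, given $\cP$ and the bushes, the bushes are attached to independent vertices of law $\muw_K$. In particular, let $\mu'$ be $\mu_n$ or $\muw$, and let $S\subseteq\cC_K$ be $\cP$-measurable. Then the total $\mu'$-measure of the bushes attached to $S$ has conditional mean $(1-\mu'(\cC_K))\muw_K(S)$ and conditional variance at most $\muw_K(S)\sum_B\mu'(B)^2$.
\end{lem}

Let $X$ have law $\muw$. For $k\ge1$ put $\ell_k=\ell(v)$ if the path from $X$ to $M_K$ enters $P_k$ at $v$, and $\ell_k=0$ if it misses $P_k$. Thus $D(X)=\sum_k\ell_k$. As in \cite{CH,Sen}, we reveal this path given $\cP$ by going through the ponds in decreasing order. When we reach $P_k$, the next vertex to be located is size-biased in $P_0\cup\dots\cup P_k$. With probability $e_k$ it lies in $P_k$, and we go on to locate $a_k$. In either case the next vertex to be located is size-biased in $P_0\cup\dots\cup P_{k-1}$. This gives two facts.
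\begin{enumerate}
\item[(L1)] Given $\cP$, the $\ell_k$ are independent, and the path enters $P_k$ at $v$ with probability $x_v/m_k$.
\item[(L2)] For two independent samples, the two procedures run independently up to the first pond $P_k$, $k\ge1$, that both visit. Such a pond exists exactly when the samples are in the same bush.
\end{enumerate}

\begin{pf}[Proof of Proposition~\ref{prop:up}(a),(b)]
By \eqref{eq:tg}, \eqref{eq:reg} and \eqref{eq:rate}, before $\upsilon$ the compensator of $\sum_kx(P_k)^2$ grows at rate at most
\begin{equation}\label{eq:sq}
C\kappa(u)\frac{h(u)}{u^2\kappa(u)^3}\,du=\frac{Cf(u)^2}{u^2h(u)}\,du .
\end{equation}
Dividing by $m_k^2\ge cf(u)^2$ and using \eqref{eq:transfer}, we obtain for $s\ge K$,
\begin{equation}\label{eq:esq}
\E_K\sum_{k:\,u_k>s}e_k^2\le C\int_s^\infty\frac{du}{u^2h(u)}\le\frac C{N(s)} .
\end{equation}
By (L2), two samples are in the same bush with conditional probability at most $\sum_ke_k^2$. This proves (a).

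By (L1), the depth of a size-biased vertex of any $P_0\cup\dots\cup P_j$ has conditional mean at most
\begin{equation}\label{eq:Dbar}
\bar D=\sum_{k\ge1}\frac1{m_k}\sum_{v\in P_k}x_v\ell(v).
\end{equation}
By \eqref{eq:tg}, before $\upsilon$ the compensator of this sum grows at rate at most $S_2(R)(1-\varrho)^{-2}dt(u)\le4\,du/(u\kappa(u))$. Hence $\E_K\bar D\le8I(K)$, which proves (b).
\end{pf}

\subsection{The maximal depth}\label{sec:height}

\begin{pf}[Proof of Proposition~\ref{prop:up}(c)]
For $u\in[K,\us]$ and $q\in[0,\infty]$ let
\[
\Phi_u(q)=\min\Big\{f(q),\ \big(1-\tfrac12\kappa(u)\big)\frac q{t(u)}\Big\}.
\]
If $R$ is the complement of a $u$-regular set, then $f_R\le\Phi_u$. Define deterministic functions on $[K,\us]$ by $V_k=Q_k=\infty$ for $k\le0$ and, for $k\ge0$,
\[
V_{k+1}(u)=\int_u^{\us}\Phi_v(Q_k(v))\,dt(v),\qquad Q_{k+1}(u)=V_{k+1}(u)+t(u)\Phi_u(Q_k(u)).
\]

\emph{Step 1: one pond.} Fix $u$ and such a set $R$. For $j\in R'\subseteq R$, let $\Sigma_k(j,R')$ be the sum of $x_vV_{k-l}(u)$ over all paths from $j$ in $G(t(u))$ restricted to $R'$. Here $l\ge0$ is the length of the path and $v$ is its endpoint. We claim that
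\begin{equation}\label{eq:harris}
\E\,e^{-\Sigma_k(j,R')}\ge e^{-x_jQ_k(u)}.
\end{equation}
This is trivial for $k\le0$. For the induction step, write
\[
\Sigma_{k+1}(j,R')=x_jV_{k+1}(u)+\sum_{i\in R'\setminus\{j\}}\ind\{i\text{ is adjacent to }j\}\,\Sigma_k(i,R'\setminus\{j\}).
\]
Each summand is an increasing function of the graph, and its two factors are independent. Harris's inequality and the bound $1-(1-e^{-a})b\ge e^{-ab}$ for $b\in[0,1]$ give
\[
\E\,e^{-\Sigma_{k+1}(j,R')}\ge e^{-x_jV_{k+1}(u)}\prod_{i\in R}\exp\big(-t(u)x_jx_i(1-e^{-x_iQ_k(u)})\big)\ge e^{-x_jQ_{k+1}(u)} .
\]
This proves \eqref{eq:harris}. Since all paths are counted, cycles in the ponds need no separate treatment.

\emph{Step 2: a submartingale.} Fix $k\ge1$, and under $\pr^A$ let
\[
Y(u)=\exp\Big(-\sum_{a\in\cC(u)}x_aV_{k-D(a)}(u)\Big).
\]
Suppose that $u<\upsilon$ and $Y(u)>0$. Between jumps, $Y$ increases at rate $Y\sum_ax_a\Phi_u(Q_{k-D(a)-1}(u))\,dt(u)$. If a pond with root $j$ is attached at $a$, each of its vertices $v$ is the endpoint of a path from $j$ of length $D(v)-D(a)-1$. So $Y$ is multiplied by at least $\exp(-\Sigma_{k-D(a)-1}(j,R))$. By \eqref{eq:harris}, the jumps decrease $Y$ at mean rate at most $Y\sum_ax_af_R(Q_{k-D(a)-1}(u))\,dt(u)$. Hence $Y$ stopped at $\upsilon$ is a submartingale with values in $[0,1]$. It vanishes once some depth is at least $k$. Therefore
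\begin{equation}\label{eq:sub}
\pr^A\big(\upsilon=\us,\ \max D\ge k\big)\le1-Y(K)\le4f(K)V_k(K).
\end{equation}

\emph{Step 3: a barrier.} Let $b=4/\eps\ge8$. For $0<r\le\ub$ put
\[
\omega_r(u)=2r\min\{1,(r/u)^b\},\qquad \kappa_*(r)=\min_{[r,\ub]}\kappa .
\]
Suppose that $Q_k\le\omega_r$. For $u\ge r$, \eqref{eq:dt} and \eqref{eq:scale} give
\begin{equation}\label{eq:V}
V_{k+1}(u)\le\int_u^\infty\omega_r(v)\kappa(v)\frac{dv}v\le\frac{\omega_r(u)\kappa(u)}{b-2}\le\frac{\omega_r(u)\kappa(u)}4,
\end{equation}
and so $Q_{k+1}(u)\le(1-\kappa(u)/4)\,\omega_r(u)$. For $u<r$, use $\Phi_v(2r)\le f(2r)$ for $v\le r$, the integral in \eqref{eq:V} beyond $r$, and then \eqref{eq:dt}:
\[
Q_{k+1}(u)\le t(r)f(2r)+\frac{2r\kappa(r)}4\le2r\Big(1-\frac{\kappa(r)}4\Big).
\]
In both cases $Q_{k+1}\le e^{-\kappa_*(r)/4}\omega_r\le\omega_{r'}$, where $r'=r\exp(-\kappa_*(r)/(4b+4))$.

We start from $Q_1\le T\Lambda\le\omega_{\ub}$. Since $\kappa_*$ is nondecreasing, each step has $\int_{r'}^rdu/(u\kappa_*(u))\ge1/(4b+4)$. So with $r=K^{1-\eps}$ we have $Q_k\le\omega_r$ for some $k\le(4b+4)J(r)+2$. For this $k$, \eqref{eq:V} and \eqref{eq:small} give
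\[
4f(K)V_{k+1}(K)\le h(K)\omega_r(K)\le K^{3-\eps b}=1/K .
\]
As $4b+4\le20/\eps$, the claim follows from \eqref{eq:sub} and \eqref{eq:transfer}.
\end{pf}

The same method controls long paths inside the window. For $t=t(K)$ define
\begin{equation}\label{eq:r}
r_1=t\Lambda,\qquad r_{k+1}=tf(r_k).
\end{equation}

\begin{lem}\label{lem:mid}
Let $2K\le K'\le\ub$ and $k\ge8I(K')+2$. Then $r_k\le K'$, and the number of vertices that are midpoints of a path of length $2k$ in $G(t(K))$ has mean at most $\sigma K'^2$.
\end{lem}

\begin{pf}
The sequence $(r_k)$ decreases, and $r_1\le\ub$. For $r\ge2K$, \eqref{eq:dt} gives $tf(r)\le t(r/2)f(r)\le r(1-\kappa(r)/8)$. Since $u\kappa(u)$ is increasing, a step from such an $r$ covers at least $1/8$ of the measure $du/(u\kappa(u))$. Hence $r_k\le K'$.

By induction and Harris's inequality, exactly as for \eqref{eq:harris}, a path of length $k$ starts from $i$ with probability at most $1-e^{-x_ir_k}$. By the BK inequality, $i$ is a midpoint with probability at most $x_i^2r_k^2$. Now sum over $i$.
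\end{pf}

\subsection{Proof of Proposition~\ref{prop:low}}\label{sec:lower}
Let $p(u,y)$ be the conditional probability, given $\cP$, that $\ell_k\ge y/\kappa(u)$ for some $k$ with $u_k\in(u,2u]$.

\begin{lem}\label{lem:deep}
There is $C_1\ge1$ such that, if $u\ge K$, $\kappa(u)\le c_0$ and $1\le y\le\log u$, then
\[
\pr\big(\cE_K,\ p(u,y)<e^{-C_1y}\big)\le Ce^{2C_1y}/u .
\]
\end{lem}

\begin{pf}[Proof of Proposition~\ref{prop:low} assuming Lemma~\ref{lem:deep}]
Let $c_1=e^{-C_1}$. With probability at least $1-C/K$, the event $\cE_K$ holds and $p(u,1)\ge c_1$ for all $u\in\cD$. So (a) follows from (L1).

For (b), put $c_2=1/(20C_1)$, $y_i=c_2\log v_i$ and $p_i=p(v_i,y_i)$. With probability at least $1-CK^{-9/10}$, the event $\cE_K$ holds and $p_i\ge v_i^{-1/20}$ for all $i$. We work on this event, conditionally on $\cP$. Since $v_{i+1}\ge v_i^2$, we have $p_1\cdots p_i\ge v_i^{-1/10}$.

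Let $S$ be the set of vertices whose path to $M_K$ realizes all the $m$ events defining the $p_i$. Let $\tilde\mu$ be the restriction of $\muw$ to $S$, divided by $p=p_1\cdots p_m$. By (L1), $\tilde\mu(M)$ has mean $1$. By (L2), two samples lie in $S$ and in different bushes with probability at most $p^2$. They lie in $S$ and have $P_k$ as their first common pond with probability at most
\[
e_k^2\prod_{i:\,v_i\ge u_k}p_i^2\le p^2e_k^2u_k^{1/5}.
\]
So the variance of $\tilde\mu(M)$ and the mean of $\sum_B\tilde\mu(B)^2$ are both at most $\Delta=\sum_ke_k^2u_k^{1/5}$. Summing \eqref{eq:esq} over dyadic levels gives $\E_K\Delta\le CK^{-4/5}$. Hence, with probability at least $1-CK^{-2/5}$, we have $\tilde\mu(M)\ge1/2$ and $\tilde\mu(B)\le K^{-1/5}$ for every bush $B$.

Every vertex of $S$ has depth at least $\sum_iy_i/\kappa(v_i)$. A set whose diameter does not exceed this number therefore meets $S$ in at most one bush. A union of at most $K^{1/5}/4$ such sets leaves uncovered a set of $\tilde\mu$-measure at least $1/4$. That set has $\muw$-measure at least $p/4\ge v_m^{-1/10}/4$.
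\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:deep}]
Write $\kappa=\kappa(u)$. Let $R$ be the complement of a $v$-regular set, where $v\in(u,2u]$, and put $t=t(v)$, $S_p=S_p(R)$ and $\varrho=tS_2$. By \eqref{eq:reg} and the choice of $c_0$,
\[
\tfrac12\le1-4C_0\kappa\le\varrho\le1-\tfrac14\kappa,\qquad
\frac{S_4}{S_2^2}+\frac{2tS_3^2}{(1-\varrho)S_2^2}\le\frac{C\kappa^2}{N(u)} .
\]
Let $i_0,\dots,i_l$ be distinct vertices of $R$. Suppose that they form a path in $G(t)$, and that no two of them are joined inside $R$ by a path avoiding its edges. Then it is the only path from $i_0$ to $i_l$ in $R$, so it lies in the MST of $P^{i_0}$. By path counting and $1-e^{-a}\ge a(1-a)$, this happens with probability at least
\[
\Big(\prod_{a=1}^ltx_{i_{a-1}}x_{i_a}\Big)\Big(1-\frac{2t}{1-\varrho}\sum_{a<b}x_{i_a}x_{i_b}\Big).
\]
The first factor, multiplied by $x_{i_0}x_{i_l}$, equals $S_2\varrho^l\prod_{a=0}^l(x_{i_a}^2/S_2)$. So summing over $i_0,\dots,i_l$ amounts to an expectation over i.i.d.\ indices of law $x_i^2/S_2$. Under this law $x_i$ has mean $S_3/S_2$, and two indices coincide with probability $S_4/S_2^2$. Hence, for $l\le2y/\kappa$ and $K_0$ large,
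\begin{equation}\label{eq:depthl}
\sum_{j\in R}x_j\,\E\,x\big(\{i\in P^j:\ell(i)=l+1\}\big)\ge S_2\varrho^l\Big(1-\frac{C(l+1)^2\kappa^2}{N(u)}\Big)\ge\frac{cf(u)}ue^{-16C_0y}.
\end{equation}

Under $\pr^A$, let $W$ be the total mass of the vertices $i$ with $\ell(i)\ge y/\kappa$ in the ponds that arrive at levels in $(u,2u\wedge\upsilon]$. Sum \eqref{eq:depthl} over $y/\kappa\le l\le2y/\kappa$ and use \eqref{eq:rate}. This shows that on $\{\upsilon=\us\}$ the compensator of $W$ is at least $cf(u)e^{-16C_0y}$. The jumps of $W$ are at most $x(P_k)$. So by \eqref{eq:sq}, the difference between $W$ and its compensator has second moment at most $Cf(u)^2/N(u)$. Chebyshev's inequality gives
\[
\pr^A\big(\upsilon=\us,\ W<cf(u)e^{-16C_0y}\big)\le Ce^{32C_0y}/u .
\]
On $\cE_K$ we have $m_k\le8f(u)$ for the ponds in question, so (L1) gives $p(u,y)\ge1-e^{-W/(8f(u))}$. The lemma follows from \eqref{eq:transfer} if $C_1$ is large enough.
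\end{pf}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The uniform measure}
The following lemma allows us to work with $\muw$ in all the remaining proofs.

\begin{lem}\label{lem:unif}
Suppose that $\liminf b_n/\sigma_n>0$. Then $(b_n^{-1}\cdot M,\mu_n)$ is Gromov-weakly tight if and only if $(b_n^{-1}\cdot M,\muw)$ is. In that case $d_{\mathrm P}(\mu_n,\muw)\to0$ in probability in $b_n^{-1}\cdot M$.
\end{lem}

\begin{pf}
We first find levels $K=K_n\to\infty$ such that, for $\mu'=\mu_n$ and for $\mu'=\muw$,
\begin{equation}\label{eq:Kn}
\mu'(\cC_K)+\sum_B\mu'(B)^2+\frac1\sigma\int D\,d\mu'\longrightarrow0\quad\text{in probability}.
\end{equation}
Fix $\eps\in(0,1)$ and define $K$ by $f(K)=\eps f(\us)$. Then $K\ge\eps\zeta_n\Lambda/\sigma\to\infty$. By \eqref{eq:late}, $\kappa\ge c\eps$ on $[K,\ub]$, and so $I(K)\le C\eps^{-2}\log\sigma=o(\sigma)$. For $\muw$, the first term in \eqref{eq:Kn} is at most $16\eps$ on $\cE_K$, and the other two tend to zero by Proposition~\ref{prop:up}.

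We turn to $\mu_n$. The function $x\mapsto(1-e^{-Kx})/(1-e^{-\us x})$ is increasing, so $g(K)/g(\us)\le f(K)/f(\us)=\eps$. By Proposition~\ref{prop:reg}, with probability tending to one, $\mu_n(\cC_K)\le32\eps$ and $|M|\ge g(\us)/4$. By the Cauchy--Schwarz inequality,
\[
\Lambda^2\le\sum_i(1\wedge\ub x_i)\sum_i\frac{x_i^2}{1\wedge\ub x_i}\le Cg(\us)\Big(\sigma+\frac1T\Big)\le Cg(\us)\sigma .
\]
At levels in $[K,\upsilon)$ we have $1-\varrho\ge c\eps$ and $t^2\Lambda^2S_3(R)\le C\Lambda^2/f(K)\le C\Lambda/\eps$. So \eqref{eq:tg2}, \eqref{eq:rate} and \eqref{eq:transfer} give $\E_K\sum_{k\ge1}|P_k|^2\le C_\eps\ub\Lambda=C_\eps T\Lambda^2$. Since $T\to0$, both
\[
\frac1{\sigma|M|}\sum_{k\ge1}|P_k|^2\qquad\text{and}\qquad\sum_{k\ge1}\mu_n(P_k)^2
\]
tend to zero in probability. A vertex of $P_k$ has depth at most $|P_k|+D(a_k)$, and $D(a_k)$ has conditional mean at most the quantity $\bar D$ of \eqref{eq:Dbar}. This handles the third term of \eqref{eq:Kn}. For $1\le l<k$, the procedure leading to (L2) shows that given vertices of $P_l$ and $P_k$ share a bush with conditional probability at most $e_l+\sum_je_j^2$. By \eqref{eq:esq} this tends to zero in probability, uniformly in $l$, which handles the second term. Letting $\eps$ tend to zero slowly with $n$ gives \eqref{eq:Kn}.

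By \eqref{eq:Kn}, any fixed number of samples from $\mu'$ lie in distinct bushes and have depth $o(b_n)$, with probability tending to one. By Lemma~\ref{lem:proj} their projections are then i.i.d.\ with law $\muw_K$. So the criterion of Section~\ref{sec:metric} holds for $(b_n^{-1}\cdot M,\mu')$ if and only if it holds for $(b_n^{-1}\cdot M_K,\muw_K)$. This proves the first assertion.

If it holds, then with probability at least $1-\delta$ all but $\delta$ of $\muw_K$ is carried by a bounded number of disjoint $\cP$-measurable sets of diameter at most $\delta b_n$. By Lemma~\ref{lem:proj} and \eqref{eq:Kn}, the image of $\mu'$ under $\pi_K$ gives these sets asymptotically the same measure as $\muw_K$ does. Hence $d_{\mathrm P}(\mu',\muw_K)\to0$ in probability, for both choices of $\mu'$.
\end{pf}

\subsection{The critical window}
We need the main theorem of \cite{BDW}. In our notation, the case that we use reads as follows.

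\begin{thm}[Broutin, Duquesne and Wang]\label{thm:BDW}
Let the weights have profile $\theta$, with $\int^\infty du/\psi_\theta(u)<\infty$. Suppose that $\sigma_n\to\infty$, $t_n\sigma_n\to1$, and
\begin{enumerate}[\upshape(A)]
\item $\sigma_n(u-t_nf_n(u))\to\psi_\theta(u)-\lambda u$ for all $u\ge0$, for some $\lambda\in\bR$;
\item for some $\delta>0$, the sequence \eqref{eq:r} with $t=t_n$ satisfies $\limsup_nr_{\lfloor\delta\sigma_n\rfloor}<\infty$.
\end{enumerate}
Then the heaviest component of $G(t_n)$, with distances divided by $\sigma_n$ and with mass $x_i/\sigma_n$ at $i$, converges in distribution in the GHP topology. The limit is the first component of the continuous multiplicative graph with parameters $(-\lambda,\beta,1,\theta)$. It is obtained from the $\bR$-tree coded by a continuous excursion of positive length by identifying finitely many pairs of points, and it carries the image of Lebesgue measure.
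\end{thm}

To translate, give vertex $i$ the weight $a_nx_i$ in \cite{BDW}, where $a_n=t_n\Lambda$, and take $a_n$ and $a_n\sigma_n$ as the two scaling sequences there. The ratio $\sigma_n/a_n$ is bounded because $\sigma^2\le\Lambda$. Its convergence, which is assumed in \cite{BDW}, can thus be arranged along subsequences. Condition (A) is the convergence of the Laplace exponents of their L\'evy processes. Their Galton--Watson process, started from $\lfloor a_n\rfloor$ individuals, is extinct at generation $k$ with probability $(1-r_{k+1}/a_n)^{\lfloor a_n\rfloor}$. So (B) gives their hypothesis that this probability stays bounded away from zero for $k=\lfloor\delta\sigma_n\rfloor$. Note that the limit is an $\bR$-graph, and that its measure has full support.

\begin{prop}\label{prop:window}
Suppose that the weights have profile $\theta$ and satisfy \eqref{I}. For fixed $K\ge K_0$, the space $(\sigma^{-1}\cdot M_K,\muw_K)$ converges in distribution in the GHP topology. The law of the limit depends only on $\theta$ and $K$, and its measure has full support.
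\end{prop}

\begin{pf}
By \eqref{eq:conv}, condition \eqref{I} implies \eqref{eq:exist}. This implies Grey's condition, because $h_\theta\le C\psi_\theta$. Let $t=t(K)$. Then (A) holds with $\lambda=\psi_\theta(K)/K$, by \eqref{eq:conv}. Condition (B) follows from \eqref{I} and Lemma~\ref{lem:mid}. So Theorem~\ref{thm:BDW} applies to $\cC_K$.

Next we show that the surplus of $\cC_K$ is tight. Run the queue of Section~\ref{sec:queue} with $z=at$. Since $tx(\cC_K)$ has a positive limit in law, $\cC_K\subseteq\Gamma$ with probability close to one if $a$ is a large constant. Put $Z(v)=F(v)-v/t$. For $b>K$, concavity gives $\E Z(b)\le-(b-K)h(K)/K$, while $\mathrm{Var}\,Z(b)\le b$. So $v^*\le b$ with probability close to one if $b$ is a still larger constant. Given $\xi$, the mean number of extra edges created when $j$ arrives is at most $x_j$ times the workload. Since $tF(v^*)\le v^*$, the conditional mean number of extra edges in $\Gamma$ is then at most $b(a+\sup_{v\le b}Z(v))$. This is tight, by \eqref{eq:max} and the bound $\E Z(v)\le vK/2$ from \eqref{eq:small}.

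By Lemma~\ref{lem:tv} we may take the edge weights of $G(t)$ to be i.i.d. The convergence now follows from Lemma~\ref{lem:cb} and Skorokhod's representation. Cutting at finitely many points preserves full support.
\end{pf}

\subsection{Existence of the scaling limit}\label{sec:exist}
Here we prove that \eqref{I} and \eqref{J} are sufficient in Theorem~\ref{thm:main}. Distances are measured in $\sigma^{-1}\cdot M$.

Assume \eqref{I}. We claim that for every $\delta>0$,
\begin{equation}\label{eq:dP}
\lim_{K\to\infty}\limsup_{n\to\infty}\pr\big(\cE_K,\ d_{\mathrm P}(\muw,\muw_K)>\delta\big)=0 .
\end{equation}
Choose $K_1\ge K_0\vee\delta^{-1}$ with $\limsup_nI(K_1)/\sigma\le\delta^3$, and let $K\ge K_1$. By Propositions~\ref{prop:reg}, \ref{prop:up}(b) and \ref{prop:window}, for large $n$ the following hold with probability at least $1-C\delta$:
\begin{itemize}
\item $\cE_{K_1}$ and $\cE_K$ occur, and $\cC_{K_1}\subseteq\cC_K$;
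\item $\muw$ and $\muw_K$ are within Prokhorov distance $\delta$ of their images under $\pi_{K_1}$;
\item $M_{K_1}$ can be split into $m$ sets of diameter at most $\delta$, where $m$ depends on neither $n$ nor $K$.
\end{itemize}
Apply Lemma~\ref{lem:proj} at level $K$ to the preimages of these $m$ sets in $\cC_K$. We have $\muw(\cC_K)\le CK\sigma/\Lambda\to0$. So by Proposition~\ref{prop:up}(a), the measures that the two images give to these sets differ in total by a variable of mean at most $CmK^{-1/2}+o(1)$. Thus $d_{\mathrm P}(\muw,\muw_K)\le4\delta$ with probability at least $1-C\delta$, once $K$ and then $n$ are large. As $\delta$ is arbitrary, \eqref{eq:dP} follows.

By \eqref{eq:dP}, the Gromov--Prokhorov distance between $(M,\muw)$ and $(M_K,\muw_K)$ tends to zero in probability as $n\to\infty$ and then $K\to\infty$. Hence the laws of the limits in Proposition~\ref{prop:window} form a Cauchy family as $K\to\infty$. We define $(\sM^\theta,\mu)$ to have the limiting law, which depends only on $\theta$. By the triangle inequality, $(\sigma^{-1}\cdot M,\muw)$ converges to it in distribution.

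Now assume \eqref{J}. By Proposition~\ref{prop:up}(c), the Hausdorff distance between $M$ and $M_K$ tends to zero in the same double limit. So the argument above gives GHP convergence. The limit is an $\bR$-tree, being a GH limit of trees whose edge lengths tend to zero. It remains to show that its measure has full support, which also identifies it with $(\sM^\theta,\mu)$.

Fix $\delta>0$. By Propositions~\ref{prop:up}(c) and \ref{prop:window}, there are $K\ge1/\delta$, $m$ and $\rho>0$ with the following property for large $n$. With probability at least $1-C\delta$, every vertex of $M$ is within $\delta$ of $M_K$, and $M_K$ is covered by $m$ sets $S$ of diameter at most $\delta$ with $\muw_K(S)\ge\rho$. Let $K'>K$. Outside a further event of probability $C\delta$, Proposition~\ref{prop:reg} gives $\muw_{K'}(S)\ge p:=\rho K/(16K')$ for these sets. By Lemma~\ref{lem:proj} at level $K'$ and Chebyshev's inequality, the bushes attached to each $S$ have $\muw$-measure at least $p/4$, except with probability
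\[
\frac{Cm}{pN(K')}\le\frac{Cm}{\rho h(K')} .
\]
Since $h_\theta$ is unbounded, we can fix $K'$ so that this is at most $\delta$ for large $n$. Then, with probability at least $1-C\delta$, every closed ball of radius $3\delta$ has measure at least $p/4$. This passes to the GHP limit, and $\delta$ is arbitrary.

\subsection{Necessity of the conditions}
We start with a deterministic lemma.

\begin{lem}\label{lem:block}
Let $1<K<K'$, and let $a$ be positive and continuous on $[K,K']$. There are $v_1<\dots<v_m$ in $[K,K']$ with $v_{i+1}\ge v_i^2$ and
\[
\sum_ia(v_i)\log v_i\ge\frac14\int_K^{K'}\Big(\max_{[u,K']}a\Big)\frac{du}u .
\]
\end{lem}

\begin{pf}
Let $z_j$ maximize $a$ on $[K^{2^j},K^{2^{j+1}}]\cap[K,K']$, whenever this set is nonempty. The integral is at most $\sum_j2^j\log K\sum_{i\ge j}a(z_i)\le2\sum_ia(z_i)\log z_i$. Keep either the even or the odd indices.
\end{pf}

The next proposition, with $b_n=\sigma_n$, completes the proof of Theorem~\ref{thm:main}.

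\begin{prop}\label{prop:nec}
Suppose that $\liminf b_n/\sigma_n>0$.
\begin{enumerate}[\upshape(a)]
\item If $(b_n^{-1}\cdot M,\muw)$ is Gromov-weakly tight, then $\lim_K\limsup_nI(K)/b_n=0$.
\item If $b_n^{-1}\cdot M$ is GH-tight, then $\lim_K\limsup_nJ(K)/b_n=0$.
\end{enumerate}
\end{prop}

\begin{pf}
(a) By \eqref{eq:late}, at most $C\log\sigma$ of the levels $2^jK\le\ub$ have $\kappa>c_0$. So the set $\cD$ in Proposition~\ref{prop:low}(a) satisfies $\sum_{u\in\cD}1/\kappa(u)\ge cI(K)-C\log\sigma$. The sum $\sum_{u\in\cD}\chi_u/\kappa(u)$ is at least half its mean with probability at least $c_1/2$. If none of the samples $X_1,\dots,X_r$ is in the bush of $X_0$, they are all at distance at least $D(X_0)$ from $X_0$. By Proposition~\ref{prop:up}(a),
\[
\pr\Big(\min_{1\le i\le r}d(X_0,X_i)\ge cI(K)-C\log\sigma\Big)\ge\frac{c_1}2-\frac{Cr}K .
\]
If the conclusion fails, there is $\delta>0$ with $\limsup_nI(K)/b_n>\delta$ for all $K$. Choosing $K$ much larger than $r$ then contradicts \eqref{eq:GPW}.

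(b) Part (a) applies. Since $\log(\ub/K)\le I(K)$, it gives $\log\ub=o(b_n)$. Apply Lemma~\ref{lem:block} to $a=1/\kappa$ on $[K,\ub]$, and discard the $v_i$ with $\kappa(v_i)>c_0$. They contribute at most $2c_0^{-1}\log\ub$ to the sum. Suppose that $\limsup_nJ(K)/b_n>\delta$ for all $K$. By Proposition~\ref{prop:low}(b), for every $K$ and infinitely many $n$, with probability at least $1-CK^{-2/5}$, the tree $M$ cannot be covered by $K^{1/5}/4$ sets of diameter $c\delta b_n$. So the covering numbers are not tight.
\end{pf}

We need one more estimate. By \eqref{eq:small}, $\kappa(u)\le u/\sigma$ for $u\le\sigma$. Fix $K$ and $m$. For large $n$, the levels $K,2K,\dots,2^{m-1}K$ then belong to $\cD$, and Proposition~\ref{prop:low}(a) gives
\begin{equation}\label{eq:shallow}
\pr\Big(\cE_K,\ D(X_0)<\min_{0\le j<m}\frac1{\kappa(2^jK)}\Big)\le(1-c_1)^m+\frac CK .
\end{equation}
If neither $X_1$ nor $X_2$ lies in the bush of $X_0$, the path $[X_1,X_2]$ avoids that bush. Hence, for large $n$,
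\begin{equation}\label{eq:leaf}
\pr\Big(d\big(X_0,[X_1,X_2]\big)<\frac\sigma{2^mK}\Big)\le(1-c_1)^m+\frac CK .
\end{equation}

\begin{pf}[Proof of Theorem~\ref{thm:all}]
In both cases $(b_n^{-1}\cdot M,\mu_n)$ is Gromov-weakly tight. If $b_n/\sigma_n\to0$ along a subsequence, then $(\sigma^{-1}\cdot M,\mu_n)$ converges to a point along it. By Lemma~\ref{lem:unif} so does $(\sigma^{-1}\cdot M,\muw)$, contrary to \eqref{eq:leaf}. Thus $\liminf b_n/\sigma_n>0$, and Proposition~\ref{prop:nec} applies.

Suppose that $b_n/\sigma_n\to\infty$ along a subsequence. A path of length $l$ contains at least $l-2k$ midpoints of paths of length $2k$. So Lemma~\ref{lem:mid} gives
\[
\E\diam M_K\le16I(K')+6+\sigma K'^2\qquad\text{for }K'\ge2K .
\]
By Proposition~\ref{prop:nec}(a), $\diam M_K/b_n\to0$ in probability along the subsequence, for each fixed $K$. Propositions~\ref{prop:nec} and \ref{prop:up}(b),(c) now show that the limit is a single point, in whichever topology is being considered. This is excluded.

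So $b_n/\sigma_n$ is bounded away from $0$ and $\infty$, and Proposition~\ref{prop:nec} gives \eqref{I} or \eqref{J} respectively. Pass to a subsequence along which $\sigma_n/b_n$ converges and the weights have a profile, and apply Theorem~\ref{thm:main}.
\end{pf}

\subsection{The limiting spaces}

\begin{pf}[Proof of Theorem~\ref{thm:limit}(a)]
By \eqref{eq:conv} and monotone convergence, \eqref{I} implies \eqref{eq:exist} and \eqref{J} implies \eqref{eq:compact}.

Conversely, assume \eqref{eq:exist} and let $\eps=n^{-1/4}$. List the $\theta_i$ that exceed $\eps$, followed by $\lceil\eps^{-3}(1-\sum_{\theta_i>\eps}\theta_i^3)\rceil$ copies of $\eps$. Multiply this list by $2/\eps$ and pad it with zeros to obtain $w$. These weights have profile $\theta$. All nonzero weights are at least $2$, so $\zeta_n\ge1/2$. For $u\le\ub$ the copies of $\eps$ have $ux_i\le2$, and therefore
\[
h_n(u)\ge c\Big(\sum_{\theta_i>\eps}\theta_i\phi(u\theta_i)+u^2\Big(1-\sum_{\theta_i>\eps}\theta_i^3\Big)\Big)\ge ch_\theta(u).
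\]
As $h_\theta$ is increasing, \eqref{eq:exist} forces $u/h_\theta(u)\to0$. So $T=\ub/\Lambda\le\ub/h_n(\ub)\to0$, and Assumption~\ref{ass} holds. Finally, by \eqref{eq:small},
\begin{equation}\label{eq:canon}
\frac1{\sigma\kappa(u)}\le\frac{Cu}{h_\theta(u)}\qquad\text{for }u\le\ub .
\end{equation}
This gives \eqref{I}, and it gives \eqref{J} under \eqref{eq:compact}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:limit}(b)]
In a tree, $2d(X_0,[X_1,X_2])=d(X_0,X_1)+d(X_0,X_2)-d(X_1,X_2)$. By \eqref{eq:leaf}, the right side is almost surely positive for three samples from $\mu$. So $\mu$ has no atoms. Suppose that \eqref{eq:compact} holds, so that $\mu$ has full support. Removing a point that is not a leaf leaves at least two open components, each of positive measure. Such a point lies on $[X_1,X_2]$ with positive probability. Hence $X_0$ is almost surely a leaf.

Suppose now that \eqref{eq:compact} fails, and fix $K\ge K_0$. By Lemma~\ref{lem:block} there are $K\le v_1<\dots<v_m$, with $v_{i+1}\ge v_i^2$, such that $c_2\sum_iv_i\log v_i/h_\theta(v_i)>1$. These levels do not depend on $n$. By \eqref{eq:conv} and Proposition~\ref{prop:low}(b), for large $n$, with probability at least $1-CK^{-2/5}$, no $K^{1/5}/4$ sets of diameter $1$ in $\sigma^{-1}\cdot M$ carry more than $1-v_m^{-1/10}/4$ of the measure $\muw$. By Gromov--Prokhorov convergence, the probability that $\sM^\theta$ can be covered by $K^{1/5}/4$ sets of diameter $1/2$ is at most $CK^{-2/5}$. Let $K\to\infty$.
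\end{pf}

\subsection{The Hausdorff and Minkowski dimensions}

\begin{pf}[Proof of Theorem~\ref{thm:limit}(c)]
Condition \eqref{eq:compact} holds, and we use weights that satisfy \eqref{eq:canon}. Fix a small $\eps>0$, and let $K$ run through the large powers of $2$.

\emph{Lower bound.} The open ball of radius $D(X_0)$ about $X_0$ lies in the bush of $X_0$. By Proposition~\ref{prop:up}(a) and \eqref{eq:conv}, for large $n$ this bush has $\muw$-measure more than $K^{-(\gamma+1)+2\eps}$ with probability at most $CK^{-\eps}$. Take $m=\lceil\eps\log_2K\rceil$ in \eqref{eq:shallow}. For large $n$ the minimum there exceeds $\sigma r$, where $r=K^{-(\gamma-1)(1+\eps)-\eps}$. The measure of an open ball is lower semicontinuous, so the open ball $\mathsf B(X_0,r)$ about a $\mu$-sample in $\sM^\theta$ satisfies
\[
\pr\Big(\mu\big(\mathsf B(X_0,r)\big)>K^{-(\gamma+1)+2\eps}\Big)\le CK^{-c\eps}.
\]
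Apply the Borel--Cantelli lemma and let $\eps\downarrow0$. Almost surely, the lower local dimension of $\mu$ is at least $(\gamma+1)/(\gamma-1)$ at $\mu$-almost every point. The mass distribution principle gives the same lower bound for the Hausdorff dimension.

\emph{Upper bound.} Let $k=\lceil\sigma K^{-(\gamma-1)(1-2\eps)}\rceil$. By \eqref{eq:canon}, for large $K$ and then large $n$, the number $k$ exceeds both $20\eps^{-1}J(K^{1-\eps})+3$ and $8I(2K)+2$.

Let $H$ be the set of midpoints of paths of length $2k$ in $M_K$. If $H$ is empty, then $\diam M_K<2k$. Otherwise $H$ is a subtree, and every vertex of $M_K$ is within distance $k$ of it. Walking around $H$ shows that it can be covered by $1+2|H|/k$ balls of radius $k$. By Lemma~\ref{lem:mid}, $\E|H|/k\le4K^{\gamma+1}$. With Proposition~\ref{prop:up}(c), it follows that $M$ is covered by $K^{\gamma+1+\eps}$ balls of radius $3k$, with probability at least $1-CK^{-\eps}$.

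With the same probability, $\sM^\theta$ is therefore covered by that many balls of radius $4K^{-(\gamma-1)(1-2\eps)}$. Apply the Borel--Cantelli lemma and let $\eps\downarrow0$. The upper Minkowski dimension is at most $(\gamma+1)/(\gamma-1)$. Since the Hausdorff dimension is at most the lower Minkowski dimension, all three are equal.
\end{pf}

\subsection{Power-law weights}

\begin{pf}[Proof of Corollary~\ref{cor}]
Here constants may depend on $\tau$, $A_1$ and $A_2$. We have $w_i\le C(n/i)^\alpha$ for all $i$, and $1/3<\alpha<1/2$. So $L_n\asymp\sum_iw_i^2\asymp n$ and $\ub\asymp n^\alpha$, and $T\asymp n^{-\eta}\to0$. For $0<a<\tau-3$ we have $\sum_iw_i^{2+a}=O(n)$. The inequality $1-e^{-y}\ge y-y^{1+a}$ and hypothesis (i) then give $L_n^{-1}\sum_iw_i(1-e^{-sw_i})>s$ for some fixed $s>0$ and all large $n$. Thus Assumption~\ref{ass} holds.

By dominated convergence, the convergence in hypothesis (ii) holds in $\ell^3$. So the weights have profile $\theta$, with $\beta=0$, and $\sigma_n/n^\eta\to\|\theta^*\|_3^{-2}$. For $1\le u\le\ub$, the vertices $i\le u^{1/\alpha}\wedge(n/2)$ have $ux_i\ge c$, and hence $h_n(u)\ge cu^{\tau-2}$. Therefore $1/\kappa(u)\le C\sigma u^{3-\tau}$ and $J(K)\le C\sigma K^{3-\tau}$, which gives \eqref{J}. Moreover $\theta_i\asymp i^{-\alpha}$, so $h_\theta(u)\asymp u^{\tau-2}$ for $u\ge1$. Theorems~\ref{thm:main} and \ref{thm:limit} now apply, with $\gamma=\tau-2$.

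Finally, by Proposition~\ref{prop:reg} with $K=\us$, with probability tending to one the complement $R$ of $M$ has $S_3(R)\le C_0/(T\us)\le Cn^{\eta-\alpha}$. This tends to zero, whereas $x_1\to\theta_1>0$. So vertex $1$ belongs to $M$.
\end{pf}

\section{Discussion}\label{sec:disc}

Under Assumption~\ref{ass}, Theorems~\ref{thm:main} and \ref{thm:all} decide convergence for weights with a profile, and they list all possible nontrivial limits for arbitrary weights. We have not proved that different pairs $(a,\theta)$ give different laws for $a\cdot\sM^\theta$. If they do, then the existence of a profile is itself necessary for convergence along the full sequence.

Two regimes lie outside Assumption~\ref{ass}. One is the barely supercritical regime $\zeta_n\to0$. There the heights of the last ponds involve levels far beyond $\us$, and we expect an additional term of Grey type in the criterion. The other consists of very heavy tails, such as $\tau\le3$. There i.i.d.\ edge weights can no longer be replaced by exponential clocks as in Lemma~\ref{lem:tv}.

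In the setting of \cite{BS}, the tree in Corollary~\ref{cor} is the one constructed there, by uniqueness of limits. Its points therefore have degree $1$, $2$ or $\infty$ by \cite[Theorem 3.1]{BS}. We have not studied degrees for general $\theta$, nor dimensions when $\log h_\theta(u)/\log u$ has no limit.

\end{document}
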